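\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbf d}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Circular cluster patterns and dualities for $\dd$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading and Stella found an initial-seed recursion and an equivalent duality for $\dd$-vectors, and proved them for $2\times2$ exchange matrices, in finite type, and for certain surfaces.
We prove them for all exchange matrices of matrix rank at most two, of any size.
We also determine exactly when they hold in finite mutation type and on a set of exchange matrices of density one.
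In particular, they hold for almost every acyclic quiver with a given number of vertices.
Finally, we disprove the conjecture that the recursion holds for every source-sink move, and we give a corrected formula valid in all cluster algebras.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the dependence of denominator vectors on the initial seed of a cluster algebra.
We first recall the setting and then describe what is known.

Let $\T_n$ be the $n$-regular tree, with the edges at each vertex labeled $1,\ldots,n$.
A coefficient-free \newword{cluster pattern} \cite{ca1} attaches to each vertex $t$ a skew-symmetrizable integer matrix $B_t=(b_{ij})$ and a cluster $(x_{1;t},\ldots,x_{n;t})$.
Write $[a]_+=\max(a,0)$.
Crossing the edge labeled $k$ from $t$ to $t'$ negates row $k$ and column $k$ of the matrix and adds $\sgn(b_{ik})[b_{ik}b_{kj}]_+$ to every other entry $b_{ij}$.
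The only cluster variable that changes is the $k$th, and
\[
x_{k;t}\,x_{k;t'}=\prod_i x_{i;t}^{[b_{ik}]_+}+\prod_i x_{i;t}^{[-b_{ik}]_+}.
\]
Every cluster variable is a Laurent polynomial in the cluster at any chosen vertex $t_0$.
Its lowest exponents, negated, form its \newword{$\dd$-vector}, and its highest exponents form its \newword{$\mathbf m$-vector}.
Throughout, \emph{rank} means the rank of $B_t$ as a matrix, and not the number $n$.
It does not depend on $t$ \cite[Lemma~3.2]{ca3}.

Reading and Stella \cite{RS} introduced three equivalent properties of a cluster pattern: a duality for $\dd$-vectors, a recursion for $\dd$-vectors under change of $t_0$, and a formula for $\mathbf m$-vectors.
They proved these properties for $n=2$ and in finite type, found the marked surfaces that have them, and asked which cluster algebras have them in general.
All of their examples are of finite mutation type.
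They also conjectured that the recursion always holds for source-sink moves.
This is known when the initial matrix is acyclic, by work of Rupel (see \cite{RuS}).

Cao and Li \cite{CL} later proved that the $\dd$-vector of a non-initial cluster variable is nonnegative and that its entries define a compatibility degree on pairs of cluster variables.
The duality is a symmetry of this degree, and it is revisited in that form in \cite{CGL,FuGy}.
The degree vectors of $F$-polynomials satisfy a duality in complete generality \cite{FujGy}, but they can differ from $\dd$-vectors \cite{FK}.
Closest to our work is the theorem of Lee, Li, and Schiffler \cite{LLS}, which describes the Newton polytope of a cluster variable in terms of its $\dd$-vector when $n=3$.
The formula for $\mathbf m$-vectors can be read off from their description, so we regard the case $n=3$ as theirs.

We give a general sufficient condition and a general necessary condition for the three properties.
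The sufficient condition holds whenever the rank is two and no row is zero.
This accounts for every surface of infinite type on the list in \cite{RS} but one, and it extends the polygons of \cite{LLS} to all $n$.
For matrices with large entries of comparable size, of any rank, the two conditions coincide.
We thereby answer the question of Reading and Stella on a set of density one.
We also answer it in finite mutation type, though not for every exchange matrix.

Several of our tools come from elsewhere.
The planar model for mutation in rank two is that of Gross, Hacking, and Keel \cite{GHK}; see also \cite{Mandel}.
The estimates in Section~\ref{thick sec} refine the mutation of \emph{forks} studied by Warkentin \cite{War}.
Fomin and Neville \cite{FN} place the vertices of a quiver on a circle and find \emph{vortices} to be an obstruction.
Our sufficient condition is similar in spirit, but it places all cluster variables on one circle.

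\section{Results}

We keep the notation of \cite{RS}.
The matrices $D_t^{B_0;t_0}$ and $M_t^{B_0;t_0}$ have as columns the $\dd$-vectors and $\mathbf m$-vectors of the cluster at $t$, for the initial matrix $B_0$ placed at $t_0$.
The operations $\max$, $|\cdot|$, and $[\,\cdot\,]_+$ act entrywise.
We write $A^{k\bullet}$ for $A$ with all rows but the $k$th set to zero, and $J_k$ for the identity matrix with its $k$th diagonal entry negated.
The vertex $t_1$ is joined to $t_0$ by the edge labeled $k$, and $B_1$ is its matrix.
Each property below is required for all $t_0$, $t$, and $k$.

\medskip\noindent
\textbf{Property D.}\quad $\bigl(D_t^{B_0;t_0}\bigr)^T=D_{t_0}^{(-B_t)^T;t}$.

\medskip\noindent
\textbf{Property R.}\quad $D_t^{B_1;t_1}=J_kD_t^{B_0;t_0}+\max\bigl([B_0^{k\bullet}]_+D_t^{B_0;t_0},\,[-B_0^{k\bullet}]_+D_t^{B_0;t_0}\bigr)$.

\medskip\noindent
\textbf{Property M.}\quad $M_t^{B_0;t_0}=-D_t^{B_0;t_0}+\max\bigl([B_0]_+D_t^{B_0;t_0},\,[-B_0]_+D_t^{B_0;t_0}\bigr)$.

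\medskip
The three are equivalent \cite[Theorem~2.1]{RS}, so our proofs address Property D.

By a \newword{variable} we mean a symbol $x_{i;t}$, subject only to the identifications $x_{i;t}=x_{i;t'}$ along edges not labeled $i$.
When $t$ is understood, we write $x_i$ for $x_{i;t}$ and $x_i'$ for the variable that replaces it.
Suppose each variable is assigned a position on the circle $\R/\mathbb Z$, with $x_k$ and $x_k'$ always at different positions.
We use the same symbol for a variable and its position, and we write $[x,x']$ for the closed counterclockwise arc from $x$ to $x'$.
The pattern is \newword{circular} if the positions can be chosen so that, for all $t_0$, $t$, $i$, and $k$,
\begin{equation}\label{circular}
\bigl(D_t^{B_{t_0};t_0}B_t\bigr)_{ik}\
\begin{cases}
\ge0&\text{if }x_{i;t_0}\in[x_{k;t},x'_{k;t}],\\
\le0&\text{if }x_{i;t_0}\in[x'_{k;t},x_{k;t}].
\end{cases}
\end{equation}

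Write $i\to j$ when $b_{ij}>0$, and call $a_{ij}=\sqrt{|b_{ij}b_{ji}|}$ the \newword{weight} of the pair $i,j$.
A \newword{vortex} is an oriented triangle together with a fourth index that has arrows to all three of its vertices, or from all three.
We prove the following criterion in Section~\ref{general sec}.

\begin{theorem}\label{criterion}
\leavevmode
\begin{enumerate}
\item Properties D, R, and M hold in every circular cluster pattern.
\item They fail if some exchange matrix of the pattern contains a vortex.
\end{enumerate}
\end{theorem}

Our main results are its consequences, proved in Section~\ref{special sec}.

\begin{theorem}\label{rank two}
For every $n$, Properties D, R, and M hold in all cluster patterns whose $n\times n$ exchange matrices have rank at most $2$.
\end{theorem}

Call an exchange matrix with $n\ge3$ \newword{thick} if $a_{ik}a_{kj}\ge20\,a_{ij}>0$ for all distinct $i,j,k$.
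We have not tried to optimize the constant.

\begin{theorem}\label{thick}
If $B_0$ is thick, then the following are equivalent:
\begin{enumerate}
\item Properties D, R, and M hold in the cluster pattern of $B_0$.
\item The cluster pattern of $B_0$ is circular.
\item The matrix $B_0$ contains no vortex.
\end{enumerate}
\end{theorem}

\begin{cor}\label{density}
Fix $n\ge3$.
Among skew-symmetric $n\times n$ integer matrices with entries in $[-N,N]$, the proportion whose cluster patterns have Properties D, R, and M tends to $(n-1)!\big/2^{\binom{n-1}{2}}$ as $N\to\infty$.
Among the acyclic ones, it tends to $1$.
\end{cor}

The next theorem extends the classification for surfaces in \cite[Theorem~2.4]{RS}.
The restriction to connected matrices is harmless, because Property D can be checked on each connected component.

\begin{theorem}\label{mut fin}
Let $B_0$ be connected and of finite mutation type.
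Then Properties D, R, and M hold if and only if $B_0$ is of finite type, or has rank at most $2$, or arises from the torus with one boundary component and one marked point.
\end{theorem}

Property M gives the smallest box containing the Newton polytope of a cluster variable.
In rank two we obtain the polytope itself.
Let $\bb_1,\ldots,\bb_n$ be the columns of $B_0$, and orient the plane they span so that $(\bb_i,\bb_j)$ is a positive basis when $b_{ij}>0$.

\begin{theorem}\label{newton}
Suppose $B_0$ has rank $2$ and no zero row.
Let $y$ be a non-initial cluster variable with $\dd$-vector $\dd=(d_1,\ldots,d_n)$.
The Newton polytope of $y$ is the possibly degenerate polygon traced by the nonzero vectors among
\[
d_1\bb_1,\ \ldots,\ d_n\bb_n,\ -B_0\dd,
\]
placed end to end in counterclockwise order of direction, and translated so that its coordinatewise minimum is $-\dd$.
\end{theorem}

Finally, we turn to \newword{source-sink moves}, in which the entries of row $k$ of $B_0$ are all nonnegative or all nonpositive.
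For such a move, \cite[Conjecture~2.7]{RS} asserts that
\begin{equation}\label{conj}
D_t^{B_1;t_1}=J_kD_t^{B_0;t_0}+\bigl[|B_0^{k\bullet}|D_t^{B_0;t_0}\bigr]_+,
\end{equation}
and \cite[Conjecture~2.8]{RS} asserts the same with last term $|B_0^{k\bullet}|\,[D_t^{B_0;t_0}]_+$.
Let $F_t^{B_0;t_0}$ be the matrix whose $ij$-entry is the degree of the $F$-polynomial of $x_{j;t}$ in its $i$th indeterminate.

\begin{theorem}\label{source sink}
For every source-sink move in every cluster pattern,
\begin{equation}\label{corrected}
D_t^{B_1;t_1}=J_kD_t^{B_0;t_0}+|B_0^{k\bullet}|\,F_t^{B_0;t_0}.
\end{equation}
Conjectures~2.7 and~2.8 of \cite{RS} are false.
Both fail for the annulus with three marked points on one boundary component and one on the other.
\end{theorem}

The last assertion contradicts \cite[Theorem~2.11]{RS}, which states the conjectures for all surfaces.
In Section~\ref{source sec}, we prove Theorem~\ref{source sink} and identify the case missed there.
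The other results that we quote from \cite{RS} do not depend on that theorem.

\section{Proofs of general results}\label{general sec}

We begin by restating Property D as the symmetry of a pairing.
Choose a positive diagonal matrix $S=\operatorname{diag}(s_1,\ldots,s_n)$ with $SB_0$ skew-symmetric, and put $\bar A=S^{1/2}AS^{-1/2}$ for any matrix $A$.
The matrices $\bar B_t$ are real and skew-symmetric, they are related by mutation, and their entries have absolute values $a_{ij}$.
Every nonzero weight is at least $1$.

A \newword{tropical point} is a real function $v$ on variables such that, at every $t$ and $k$,
\begin{equation}\label{trop}
v(x_k)+v(x_k')=\max\Bigl(\sum_i[b_{ik}]_+v(x_i),\ \sum_i[-b_{ik}]_+v(x_i)\Bigr).
\end{equation}
It is determined by the vector $v_t=(v(x_{1;t}),\ldots,v(x_{n;t}))$ at any one $t$, and this vector is arbitrary.
By \cite[(7.6)--(7.7)]{ca4}, row $i$ of $D_t^{B_0;t_0}$ is $v_t$ for the tropical point with $v_{t_0}=-\ee_i$.
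It follows that conjugating $B_0$ by a positive diagonal matrix conjugates the $D$-matrices in the same way.
Since $-B_t^T=SB_tS^{-1}$, Property D is equivalent to
\[
\bigl(D_t^{\bar B_0;t_0}\bigr)^T=D_{t_0}^{\bar B_t;t},
\]
where $D$-matrices of real matrices are defined by \eqref{trop}.
Conjugation also preserves \eqref{circular}.
\emph{In Sections~\ref{general sec} and~\ref{special sec}, we therefore replace $B_t$ by $\bar B_t$ and omit the bars, unless we say otherwise.}

If $v_t=-\ee_i$, then \eqref{trop} gives $v_{t'}=-\ee_i$ across every edge not labeled $i$.
Thus each variable $x=x_{i;t}$ determines a tropical point $\delta_x$ with $(\delta_x)_t=-\ee_i$.
Note that $(\delta_{x_k'})_t=\ee_k$.
Property D now reads
\begin{equation}\label{sym}
\delta_x(y)=\delta_y(x)\quad\text{for all variables $x$ and $y$.}
\end{equation}
Condition \eqref{sym} is unaffected by negating all of the $B_t$.
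It passes to the pattern of any principal submatrix of any $B_t$, since coordinates that are zero and never mutated contribute nothing to \eqref{trop}.
For a block-diagonal matrix, it holds if and only if it holds for each block, because $\delta_x$ vanishes on the variables of the other blocks.

For a tropical point $v$ and a vertex $t$, write $\beta=B_tv_t$.
The first sum in \eqref{trop} attains the maximum when $\beta_k\le0$, and the second does when $\beta_k\ge0$.
Substituting the appropriate sum shows that, across the edge labeled $k$, the vector $\beta$ becomes
\begin{equation}\label{beta mut}
\beta'_k=-\beta_k,\qquad\beta'_j=\beta_j+\sgn(\beta_k)[\beta_kb_{kj}]_+\quad(j\ne k).
\end{equation}
Given positions for the variables, we say that $v$ \newword{sits at} $\tau\in\R/\mathbb Z$ if, for all $t$ and $k$,
\begin{equation}\label{sits}
\beta_k\le0\ \text{ if }\tau\in[x_k,x_k'],\qquad\beta_k\ge0\ \text{ if }\tau\in[x_k',x_k].
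\end{equation}
This condition is the same at the two ends of an edge.
Circularity says that $\delta_z$ sits at $z$ for every variable $z$.
For $z=x_i$ we have $\beta_k=b_{ik}$, so in a circular pattern
\begin{equation}\label{b signs}
b_{ki}\ge0\ \text{ if }x_i\in[x_k,x_k'],\qquad b_{ki}\le0\ \text{ if }x_i\in[x_k',x_k].
\end{equation}

The key step is to evaluate, on a fixed variable $y$, all tropical points that sit somewhere.
In the next lemma, $\bb_i$ is the $i$th column of $B_t$.

\begin{lemma}\label{path}
Fix a variable $y$ in a circular pattern, and identify the circle with $[0,1)$ so that $y$ is at $0$.
For each $t$, there is a right-continuous step function $P_t\colon[0,1)\to\R^n$ with the following properties.
\begin{enumerate}
\item If $v$ sits at $\tau$, then $v(y)=v_t\cdot P_t(\tau)$.
\item The jump of $P_t$ at $\tau>0$ is the sum of $\delta_{x_i}(y)\,\bb_i$ over those $i$ with $x_i$ at $\tau$.
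\end{enumerate}
\end{lemma}

\begin{proof}
If $y=x_{j;t}$, then $\delta_{x_i}(y)=0$ for $i\ne j$, and the constant function $\ee_j$ works.
It remains to pass from $P=P_t$ to $P_{t'}$ across an edge labeled $k$.
Put $d_i=\delta_{x_i}(y)$ and $d_k'=\delta_{x_k'}(y)$.
Applying (1) to $\delta_{x_k}$ and $\delta_{x_k'}$ gives
\begin{equation}\label{ends}
P(x_k)_k=-d_k,\qquad P(x_k')_k=d_k'.
\end{equation}
For $\ep=\pm1$, define a linear map by $E_\ep p=p+p_k([\ep\bb_k]_+-2\ee_k)$.
Writing $\bb_i'$ for the columns of $B_{t'}$, we have
\[
(E_1-E_{-1})p=p_k\bb_k,\qquad E_\ep\bb_k=\bb_k=-\bb_k',\qquad
E_\ep\bb_i=\bb_i'\ \text{ if $i\ne k$ and $\ep b_{ki}\ge0$.}
\]
Let $\ep(\tau)$ be $1$ on the half-open arc $[x_k,x_k')$ and $-1$ elsewhere, and set $P_{t'}(\tau)=E_{\ep(\tau)}P(\tau)$.

If $v$ sits at $\tau$, then $v(x_k)+v(x_k')=\sum_i[\ep(\tau)b_{ik}]_+v(x_i)$.
Hence $v_{t'}\cdot E_{\ep(\tau)}p=v_t\cdot p$ for every $p$, which proves (1).

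The jump of $P_{t'}$ at $\tau>0$ is
\[
\bigl(E_{\ep(\tau)}-E_{\ep(\tau^-)}\bigr)P(\tau)+E_{\ep(\tau^-)}\bigl(P(\tau)-P(\tau^-)\bigr),
\]
where $\tau^-$ indicates a limit from the left.
By \eqref{ends}, the first term is $-d_k\bb_k$ at $x_k$, is $d_k'\bb_k'$ at $x_k'$, and is zero elsewhere.
By \eqref{b signs}, every $x_i$ at $\tau$ has $\ep(\tau^-)b_{ki}\ge0$.
So the second term is the sum of $d_i\bb_i'$ over those $i\ne k$ with $x_i$ at $\tau$, plus $d_k\bb_k$ if $x_k$ is at $\tau$.
Adding the two terms proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}(1)]
Fix $y$ and keep the notation of Lemma~\ref{path}.
We show that $d_i=\delta_y(x_i)$ for all $i$ at every $t$.
This is clear when the cluster at $t$ contains $y$.
It suffices to assume it at $t$ and deduce that $d_k'=\delta_y(x_k')$.

Suppose $x_k<x_k'$ in $[0,1)$.
By \eqref{ends}, Lemma~\ref{path}(2), and \eqref{b signs},
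\[
d_k+d_k'=\sum_{i:\ x_k<x_i\le x_k'}b_{ki}d_i=\sum_i[b_{ki}]_+d_i.
\]
On the other hand, $\delta_y$ sits at $0$, which lies in $[x_k',x_k]$.
Thus \eqref{trop} gives
\[
\delta_y(x_k)+\delta_y(x_k')=\sum_i[b_{ki}]_+\delta_y(x_i).
\]
Comparing these, we obtain $d_k'=\delta_y(x_k')$.
If $x_k'<x_k$, then the same argument gives both identities with $[-b_{ki}]_+$ in place of $[b_{ki}]_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}(2)]
Passing to a submatrix and possibly negating it, we may assume that $n=4$, that $1\to2\to3\to1$ at $t$, and that $4$ is a sink.
Label the triangle so that $a_{13}$ is its smallest weight.
Then $a_{13}\le a_{12}a_{23}$.

Let $x$ be the variable obtained by mutating at $2$ and then $1$, and let $y$ be obtained by mutating at $4$ and then $3$.
Then $(\delta_x)_t=(1,a_{12},0,0)$ and $(\delta_y)_t=(0,0,1,a_{34})$.
Put $K=a_{12}(a_{23}+a_{24}a_{34})$.
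Two applications of \eqref{trop} in each direction give
\begin{align*}
\delta_x(y)&=\max\bigl(a_{12}a_{23}+a_{34}(a_{14}+a_{12}a_{24}),\ a_{13}\bigr)=K+a_{14}a_{34},\\
\delta_y(x)&=\max\bigl(K,\ (a_{12}a_{23}-a_{13})+a_{34}(a_{14}+a_{12}a_{24})\bigr)=K+[a_{14}a_{34}-a_{13}]_+.
\end{align*}
These differ, so \eqref{sym} fails.
\end{proof}

\section{Duality in three classes of cluster algebras}\label{special sec}

In this section, we prove Theorems~\ref{rank two}, \ref{thick}, \ref{mut fin}, and~\ref{newton}.

\subsection{Matrices of rank two}
Here the circle is the set of rays in a plane.
We write $p\wedge q$ for the determinant of $p,q\in\R^2$.

\begin{proof}[Proof of Theorem~\ref{rank two}]
A zero row gives a $1\times1$ block, for which \eqref{sym} is immediate.
So we may assume that the rank is $2$ and that no row is zero.
At $t_0$ we can then write $b_{ij}=u_i\wedge u_j$, with nonzero vectors $u_i$ spanning $\R^2$.

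Given such vectors at $t$ and an edge labeled $k$ to $t'$, let
\[
\phi(p)=p+[p\wedge u_k]_+u_k,\qquad u_k'=-u_k,\qquad u_i'=\phi(u_i)\quad(i\ne k).
\]
For $i,j\ne k$, we have $u_i'\wedge u_j'=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+$, which is the mutated entry.
Also $u_i'\wedge u_k'=-b_{ik}$.
Moving outward from $t_0$, we thus obtain vectors representing every $B_t$.

For a tropical point $v$, put $\pi_t(v)=-\sum_iv(x_i)u_i$.
Then $\beta_k=\pi_t(v)\wedge u_k$, and \eqref{trop} gives
\[
\pi_{t'}(v)=\pi_t(v)+\Bigl(v(x_k)+v(x_k')-\sum_i[b_{ik}]_+v(x_i)\Bigr)u_k
=\pi_t(v)+[\beta_k]_+u_k=\phi(\pi_t(v)).
\]
Each $\phi$ is the identity on one half-plane and a shear on the other, so it induces an orientation-preserving homeomorphism of the circle of rays.

We have $\pi_t(\delta_{x_k})=u_k$ and $\pi_t(\delta_{x_k'})=-u_k$.
Hence we may place each variable $z$ at the ray through $\pi_{t_0}(\delta_z)\ne0$, and $x_k$ and $x_k'$ receive different positions.
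Let $v$ be a tropical point with $\pi_{t_0}(v)\neq0$, and let $\tau$ be the ray through this vector.
Then $\tau\in[x_k,x_k']$ exactly when $\pi_t(v)$ lies in the closed half-plane swept counterclockwise from $u_k$ to $-u_k$, that is, when $\beta_k\le0$.
Likewise, $\tau\in[x_k',x_k]$ exactly when $\beta_k\ge0$.
So $v$ sits at $\tau$.
In particular, the pattern is circular, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{newton}]
Apply Lemma~\ref{path} at $t_0$ with the positions just constructed.
The injective linear map $p\mapsto(u_j\wedge p)_j$ sends $u_i$ to $\bb_i$.
By \eqref{sym}, it sends $\pi_{t_0}(\delta_y)$ to $-\sum_i\delta_{x_i}(y)\bb_i$.
The numbers $\delta_{x_i}(y)$ are nonnegative by \cite{CL}.
Thus the values of $P_{t_0}$ are the vertices of a polygon traced by the vectors $\delta_{x_i}(y)\bb_i$ and the negative of their sum, in counterclockwise order.
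The side that closes the polygon consists of those vectors whose direction corresponds to $\tau=0$.

Now return to the original integer matrices, and say $y=x_{j;t}$.
Their tropical points are obtained from those of the $\bar B_t$ by multiplying the values on variables of index $i$ by $\sqrt{s_i}$.
Accordingly, we replace $P_{t_0}$ by $P=\sqrt{s_j}\,S^{-1/2}P_{t_0}$, and the vectors above become $d_i\bb_i$ and $-B_0\dd$.

For $w\in\R^n$, assign to each cluster variable $z$ the maximum of $w\cdot p$ over its Newton polytope.
For generic $w$, this is the limit of $\log z(\lambda^{w_1},\ldots,\lambda^{w_n})/\log\lambda$ as $\lambda\to\infty$.
Cluster variables are positive at positive arguments, so the exchange relations show that this assignment is the tropical point $v$ with $v_{t_0}=w$.
By Lemma~\ref{path}(1), the support function of the Newton polytope of $y$ is therefore $w\cdot P(\tau)$ for generic $w$, where $\tau$ is the ray determined by $v$.
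Each value of $P$ occurs for a nonempty open set of $w$, so these values are exactly the vertices of the polytope.
The definition of $\dd$ fixes the translation.
\end{proof}

\subsection{Thick matrices}\label{thick sec}
By Theorem~\ref{criterion}, the only implication left in Theorem~\ref{thick} is from (3) to (2).
So let $B_0$ be thick with no vortex.

For $t\ne t_0$, let $t^-$ be the neighbor of $t$ in the direction of $t_0$, and let $r$ be the label of the edge between them.
An index $k$ is \newword{outward} at $t$ if $t=t_0$ or $k\ne r$.
The two \newword{sides} of an index $k$ are $\{i:i\to k\}$ and $\{i:k\to i\}$.
For distinct $i,j,l$, put
\[
\Phi_{ij}(l)=\bigl(\tfrac15a_{ij}-1\bigr)a_{il}-a_{jl}.
\]
The triangle $\{i,j,l\}$ is \newword{wide at $i$} if $a_{ij}+a_{il}+a_{jl}\le\frac15a_{ij}a_{il}$, or equivalently if $\Phi_{ij}(l)\ge a_{ij}$.

Multiplying two of the inequalities that define thickness shows that all weights at $t_0$ are at least $20$.
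Hence every triangle at $t_0$ is wide at each of its vertices.

\begin{lemma}\label{wide}
The following hold at every $t\ne t_0$.
\begin{enumerate}
\item[(a)] All weights are at least $20$.
\item[(b)] If $j\to r\to i$, then $i\to j$ and $\frac45a_{ir}a_{jr}\le a_{ij}\le\frac65a_{ir}a_{jr}$.
\item[(c)] Every oriented triangle contains $r$, and there is no vortex.
\item[(d)] Every triangle is wide at each of its vertices, except that an oriented triangle need not be wide at $r$.
\item[(e)] If $i\ne j$ are on one side of $r$ and $l$ is on the other, then $\Phi_{ij}(l)\ge\Phi_{ij}(r)$.
\end{enumerate}
In particular, at every $t$, a triangle is wide at each outward index that it contains.
\end{lemma}

\begin{proof}
Suppose that $t=t_0$ or that the statements hold at $t$.
We prove them at the vertex $t'$ across an outward edge $k$.
Arrows and unprimed quantities refer to $t$.

If $i\to k\to l$, then $b'_{il}=a_{ik}a_{kl}+b_{il}$, and $|b_{il}|\le\frac15a_{ik}a_{kl}$ by wideness at $k$.
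No other weights change, so (a) and (b) follow.
Neither side of $k$ contains an oriented triangle, because there is no vortex at $t$.
At $t'$, all arrows between the two sides point the same way.
So every oriented triangle at $t'$ consists of $k$ and one index from each side.
Any fourth index forms an oriented triangle with $k$ and one of those two, so it does not complete a vortex.
This proves (c).

For (e), we may reverse all arrows if necessary and assume $i,j\to k\to l$.
The triangle $\{i,j,k\}$ is not oriented, so $\Phi:=\Phi_{ij}(k)=\Phi'_{ij}(k)$ is at least $a_{ij}$.
We have
\[
\Phi'_{ij}(l)=a_{kl}\Phi+\rho,\qquad\rho=\bigl(\tfrac15a_{ij}-1\bigr)b_{il}-b_{jl},
\]
and it suffices to show that $\rho\ge-\frac45a_{kl}\Phi$.
If $i\to l\to j$, then clearly $\rho>0$.
If $i,j\to l$, then $\rho=\Phi_{ij}(l)>0$, since $\{i,j,l\}$ is not oriented.
So assume $l\to i$.
Then $\{i,k,l\}$ is oriented, so $t=t_0$ or $r\in\{i,l\}$.
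Also $\rho\ge-\frac15a_{ij}a_{il}-a_{jl}$.
There are three cases.
\begin{itemize}
\item Suppose $r=i$.
Then $a_{kl}\ge16a_{il}$ by (b), and $a_{jl}\le\frac65a_{ij}a_{il}$ by (b) or (d).
Hence $\rho\ge-\frac75a_{ij}a_{il}\ge-\frac7{80}a_{kl}\Phi$.
\item Suppose $r=l$ and $r\to j$.
Then $\rho=-\Phi_{ij}(r)\ge-\Phi$ by (e) at $t$.
\item Suppose $t=t_0$, or suppose $r=l$ and $j\to r$.
Then $a_{jk}\le\frac1{20}a_{ij}a_{ik}$.
At $t_0$ this is thickness, and otherwise it follows from $a_{jk}\le\frac15a_{jr}a_{kr}$, $a_{ij}\ge16a_{jr}$, and $a_{ik}\ge16a_{kr}$.
Consequently $\Phi\ge\frac1{10}a_{ij}a_{ik}$.
Wideness at $i$ and then at $k$ gives
$\rho\ge-\frac25a_{ij}a_{il}\ge-\frac2{25}a_{ij}a_{ik}a_{kl}\ge-\frac45a_{kl}\Phi$.
\end{itemize}

It remains to prove (d).
A triangle meeting only one side of $k$ is not oriented at $t$ and keeps its weights, so it stays wide at each vertex.
A triangle $\{i,k,l\}$ meeting both sides is oriented at $t'$.
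Its weights sum to at most $3a'_{il}$, so it is wide at $i$ and at $l$ by (a).
Finally, let $i,j$ be on one side of $k$ and $l$ on the other.
The triangle $\{i,j,l\}$ is wide at $i$ and at $j$ by (e).
It is wide at $l$ because $\{i,j,k\}$ is wide at $k$, while $a'_{il}\ge a_{ik}$ and $a'_{jl}\ge a_{jk}$.
\end{proof}

For $k$ outward at $t$, a variable is \newword{beyond} $(t,k)$ if the edge labeled $k$ at $t$ separates $t_0$ from every cluster containing the variable.
Such a variable either is $x_k'$ or is beyond $(t',l)$ for some $l\ne k$, where $t'$ is the other end of that edge.

\begin{lemma}\label{cone}
Let $z$ be beyond $(t,k)$, and write $(\delta_z)_t=(v_1,\ldots,v_n)$.
Then all $v_i$ are nonnegative, and
\[
\sum_ia_{ik}v_i\le2v_k,\qquad\sum_{i\ne k}a_{il}v_i\le\tfrac25a_{kl}v_k\quad(l\ne k).
\]
In particular, $|\beta_k|\le2v_k$, and $|\beta_l-b_{lk}v_k|\le\frac25a_{kl}v_k$ for $l\ne k$.
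\end{lemma}

\begin{proof}
The second displayed inequality follows from the first, because $a_{il}\le\frac15a_{ik}a_{kl}$ for $i\neq k$.
If $z=x_k'$, then $(\delta_z)_t=\ee_k$ and the claims are clear.
Assume them for $(t,k)$, with $t\ne t_0$.
We deduce them for $(t^-,r)$.
Passing to $t^-$ preserves the weights $a_{ir}$ and changes only the $r$th coordinate.
By \eqref{trop} and the bound $v_r\le2v_k/a_{kr}$, the new coordinate satisfies
\[
v_r^-\ge a_{kr}v_k-v_r\ge\tfrac{199}{200}a_{kr}v_k\ge0.
\]
Hence $\sum_ia_{ir}v_i\le\frac75a_{kr}v_k\le2v_r^-$.
\end{proof}

We next place the variables on the circle.
Say that the positions are \newword{adapted} at $t$ if the $2n$ points $x_i,x_i'$ are distinct, the $n$ chords $x_ix_i'$ cross pairwise, and for $i\ne k$ we have $k\to i$ exactly when $x_i\in[x_k,x_k']$.
The starting point is a classical fact about tournaments (see \cite{Brouwer}), whose proof we include.

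\begin{lemma}\label{tournament}
There are positions adapted at $t_0$.
The number of tournaments on $\{1,\ldots,n\}$ with no vortex is $2^{n-1}(n-1)!$.
\end{lemma}

\begin{proof}
A tournament on four indices is a vortex exactly when its matrix of signs has Pfaffian $\pm3$.
So reversing all arrows at one index neither creates nor destroys a vortex.
Perform this reversal at each $i$ with $i\to1$, making $1$ a source.
The result has no vortex if and only if it is transitive, and this gives the count.
For the transitive tournament with $i\to j$ whenever $i<j$, the counterclockwise order $x_1,\ldots,x_n,x_1',\ldots,x_n'$ is adapted.
Reversing the arrows at $i$ corresponds to interchanging the positions of $x_i$ and $x_i'$.
\end{proof}

Suppose the positions are adapted at $t$.
For the outward indices $k$, choose disjoint closed arcs $I_{t,k}$, with $x_k'$ in the interior of $I_{t,k}$ and the other $2n-1$ points outside it.
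If $t\ne t_0$, choose them inside $I_{t^-,r}$, which the next step of the construction makes possible.

Fix an outward $k$, leading to $t'$.
Let $\prec$ be the counterclockwise linear order on the complement of $I_{t,k}$.
For $j\ne k$, let $x_j''$ be the variable that replaces $x_j$ at $t'$, and put $x_k''=x_k'$.
Place the new variables in the interior of $I_{t,k}$ so that $x_1'',\ldots,x_n''$ occur there in the same order as $x_1,\ldots,x_n$ do under $\prec$.
Then the chords at $t'$ cross pairwise.
For $j\ne k$ and $\tau\notin I_{t,k}$,
\begin{equation}\label{order}
\tau\in[x_j,x_j'']\iff x_j\preceq\tau,\qquad\tau\in[x_j'',x_j]\iff\tau\preceq x_j.
\end{equation}
If $\tau$ and $x_j$ are both $\preceq x_k$ or both $\succeq x_k$, then \eqref{order} also holds with $x_j'$ in place of $x_j''$, because the chord $x_kx_k'$ separates $x_j'$ from $x_j$.

At $t$, we have $i\to k$ exactly when $x_i\prec x_k$.
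It follows that at $t'$, for $i,j\ne k$, we have $i\to j$ exactly when $x_i\prec x_j$.
Indeed, for $i,j$ on opposite sides of $k$ this is Lemma~\ref{wide}(b), and for $i,j$ on the same side it is the remark after \eqref{order}.
The arrows at $k$ are reversed along with the roles of $x_k$ and $x_k'$.
So the positions are adapted at $t'$.

This process places every variable exactly once.
Because the arcs are nested or disjoint as prescribed, a variable lies in $I_{t,k}$ if and only if it is beyond $(t,k)$.

\begin{proof}[Proof of Theorem~\ref{thick}]
Fix a variable $z$.
We verify \eqref{sits} for $v=\delta_z$ and $\tau=z$ on every edge.

First suppose that $z$ is beyond $(t,l)$, and let $k\ne l$ be any index.
Then $z$ is strictly on the same side of the chord $x_kx_k'$ as $x_l'$, so $z\in[x_k',x_k]$ exactly when $k\to l$.
By Lemma~\ref{cone}, $\beta_k$ weakly agrees in sign with $b_{kl}$.
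Thus \eqref{sits} holds at $(t,k)$.
It follows that \eqref{sits} also holds at $(t,k)$ when $z$ is beyond $(t,k)$: either $z=x_k'$ and $\beta_k=0$, or the argument just given applies at the other end of the edge.

Now let $k$ be outward at $t$, with $z$ not beyond $(t,k)$.
By induction on the distance from $t_0$ to $t$, we prove \eqref{sits} together with
\begin{equation}\label{extra}
\beta_j+\tfrac12a_{jk}\beta_k\
\begin{cases}
\ge0&\text{if $z\in[x_k',x_k]$ and $k\to j$},\\
\le0&\text{if $z\in[x_k,x_k']$ and $j\to k$}.
\end{cases}
\end{equation}
Given \eqref{sits}, condition \eqref{extra} certainly holds if $|\beta_j|\le\frac12a_{jk}|\beta_k|$ for all $j\neq k$.

\emph{Case 1: $z=x_i$ is in the cluster at $t$.}
Here $\beta_j=b_{ij}$, so \eqref{sits} follows from adaptedness.
Condition \eqref{extra} is immediate if $i=k$, and it follows from wideness at $k$ if $i\ne k$.

\emph{Case 2: $z$ is beyond $(t,l)$ for some $l\ne k$.}
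We have already proved \eqref{sits}.
Lemma~\ref{cone} gives $|\beta_k|\ge\frac35a_{kl}v_l$ and $|\beta_l|\le2v_l\le\frac12a_{kl}|\beta_k|$.
For $j\ne k,l$, it gives
\[
|\beta_j|\le\tfrac75a_{jl}v_l\le\tfrac7{25}a_{jk}a_{kl}v_l\le\tfrac12a_{jk}|\beta_k|.
\]

\emph{Case 3: neither of the above.}
Then $t\ne t_0$ and $z$ is not beyond $(t^-,r)$.
Write $\beta^-$ for the vector $\beta$ at $t^-$.
By induction and the opening argument, \eqref{sits} holds on every edge at $t^-$, and \eqref{extra} holds at $(t^-,r)$.
Let $\prec$ be the order on the complement of $I_{t^-,r}$.
In the notation of $t$, the $r$th variable at $t^-$ is $x_r'$.
Reversing the circle and all arrows if necessary, we may assume that $z\preceq x_r'$.
Then $\beta_r^-\ge0$ and $\beta_r=-\beta_r^-\le0$.

Let $j\ne r$.
If $x_j\succ x_r'$, then $r\to j$ at $t^-$, and \eqref{beta mut} and \eqref{extra} give
\begin{equation}\label{grow}
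\beta_j=\beta_j^-+a_{jr}\beta_r^-\ge\tfrac12a_{jr}\beta_r^-\ge0.
\end{equation}
If $x_j\prec x_r'$, then $\beta_j=\beta_j^-$, whose sign is given by \eqref{sits} at $t^-$ and the remark after \eqref{order}.
In both situations,
\begin{equation}\label{linear}
\beta_j\ge0\ \text{ if }z\preceq x_j,\qquad\beta_j\le0\ \text{ if }z\succeq x_j.
\end{equation}
By \eqref{order}, this is \eqref{sits} at $(t,j)$, and in particular at $(t,k)$.

Consider \eqref{extra} for $j\ne r$.
Its two hypotheses say that $z\preceq x_k\prec x_j$ and that $z\succeq x_k\succ x_j$, respectively, so it follows from \eqref{linear}.
Now take $j=r$.
If $z\succeq x_k$ and $r\to k$ at $t$, then $\beta_r$ and $\beta_k$ are both nonpositive.
If $k\to r$ at $t$, then \eqref{grow} applies to $k$, so $\beta_r+\frac12a_{kr}\beta_k\ge(\frac14a_{kr}^2-1)\beta_r^-\ge0$.
This completes the induction, and the pattern is circular.
\end{proof}

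\begin{proof}[Proof of Corollary~\ref{density}]
A matrix whose weights all lie in $[\sqrt{20N},N]$ is thick, and the proportion of such matrices tends to $1$.
They are divided equally among the $2^{\binom n2}$ tournaments.
The first limit follows from Theorem~\ref{thick} and Lemma~\ref{tournament}.
The second follows because an acyclic matrix has no vortex.
\end{proof}

\subsection{Finite mutation type}
The proof of Theorem~\ref{mut fin} needs one more obstruction and a standard fact about large weights (compare \cite{FeST}).
It does not use the classification of matrices of finite mutation type.

\begin{lemma}\label{tail}
Suppose $n=4$ and some $B_t$ has $b_{23}=2$, $b_{12}=b_{31}=c$, $b_{24}=b_{34}=0$, and $b_{14}=h\ne0$, where $c\in\{1,\sqrt2,\sqrt3\}$.
Then \eqref{sym} fails.
\end{lemma}

\begin{proof}
After mutating at $4$ if necessary, we have $h>0$.
If $y$ is obtained by mutations at $1$, $2$, and $3$, then $\delta_{x_4}(y)=0$.
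Equation \eqref{trop} gives $\delta_y(x_4)+\delta_y(x_4')=h[\delta_y(x_1)]_+$.
So it suffices to find such a $y$ with $\delta_{x_1}(y)=1$ and $h^{-1}\delta_{x_4'}(y)=2$.

We follow the tropical points $\delta_{x_1}$ and $h^{-1}\delta_{x_4'}$, recording each matrix as
$(b_{12},b_{23},b_{31};\,b_{14}/h,b_{24}/h,b_{34}/h)$.
An arrow labeled $k:m$ is a mutation at $k$ for which both tropical points take the value $m$ on the new variable.
The first step is
\[
(c,2,c;1,0,0)\xrightarrow{1:1}(-c,2-c^2,-c;-1,0,c),
\]
and we continue as follows.
\begin{align*}
c=1:\quad&\xrightarrow{2:1}(1,-1,-1;-1,0,1),\\
c=\sqrt2:\quad&\xrightarrow{2:c}(c,0,-c;-1,0,c)\xrightarrow{3:c}(c,0,c;1,0,-c),\\
c=\sqrt3:\quad&\xrightarrow{2:c}(c,1,0;-1,0,c)\xrightarrow{1:2}(-c,1,0;1,-c,c)\\
&\xrightarrow{3:c}(-c,-1,0;1,0,-c)\xrightarrow{2:c}(c,1,c;1,0,-c).
\end{align*}
Mutate once more, at $3$ if $c=1$ and at $1$ otherwise.
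On the resulting variable $y$, the two tropical points take the values $1$ and $2$.
\end{proof}

\begin{lemma}\label{double}
Let $B_t$ be connected and of finite mutation type, with $n\ge3$.
If $b_{jk}\ge2$, then $b_{jk}=2$, and $b_{ij}=b_{ki}\ge0$ for all $i\ne j,k$.
\end{lemma}

\begin{proof}
Put $\lambda=b_{jk}$.
Mutating at $j$ and interchanging the labels $j$ and $k$ preserves $\lambda$ and sends $(p,q)=(b_{ij},b_{ik})$ to $(q+\lambda[p]_+,-p)$.
This map is invertible and the orbit is finite.
So the successive first coordinates form a periodic sequence with $p_{m+1}+p_{m-1}=\lambda[p_m]_+$.
Summing over a period gives $2\sum p_m=\lambda\sum[p_m]_+$, so all $p_m$ are nonnegative.
If $\lambda>2$, then they all vanish, for every $i$, contradicting connectedness.
Thus $\lambda=2$, and the sequence is a periodic arithmetic progression.
It is constant, so $q=-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mut fin}]
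Property D holds in finite type and for the given torus by \cite[Theorems~2.3 and~2.4]{RS}, and in rank at most $2$ by Theorem~\ref{rank two}.

Conversely, assume that Property D holds, that the type is infinite, and that the rank exceeds $2$.
In infinite type, some $B_t$ has a weight of at least $2$ \cite[Theorem~1.8]{ca2}.
By Lemma~\ref{double}, we may assume that $b_{23}=2$ and that $c_i:=b_{i2}=b_{3i}\ge0$ for all $i\ne2,3$.

No arrow joins an index $i$ with $c_i>0$ to an index $j$ with $c_j=0$.
Indeed, if one did, then $b_{ji}\ne0=b_{2j}$, so Lemma~\ref{double} would force $c_i<2$.
Since $c_i^2$ is an integer, Lemma~\ref{tail} would apply to the submatrix on $\{i,2,3,j\}$.
By connectedness, all $c_i$ are therefore positive.

If there were no arrows among the indices other than $2$ and $3$, then $B_t$ would be represented by plane vectors with $u_2\wedge u_3=2$ and $u_i=-\frac12c_i(u_2+u_3)$, and would have rank $2$.
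So we may assume that $1\to4$.
Mutation at $4$ gives $b'_{12}=c_1+a_{14}c_4\ge2$.
By Lemma~\ref{double}, $c_1=c_4=a_{14}=1$, and any fifth index $i$ has $b'_{2i}\ge0$.
But $b'_{i2}=c_i+[b_{i4}]_+c_4>0$, so there is no fifth index.
The matrix is thus given by $b_{23}=2$ and $b_{12}=b_{42}=b_{31}=b_{34}=b_{14}=1$.
The pairs of weight $1$ connect all indices, so all $s_i$ are equal and this is the original integer matrix.
It is the matrix of the torus with one boundary component and one marked point.
\end{proof}

\section{Source-sink moves}\label{source sec}

In this section, we prove Theorem~\ref{source sink}, working again with the original integer matrices.
By \cite[Proposition~2.5]{RS}, the matrix $D_t^{B_1;t_1}$ agrees with $D_t^{B_0;t_0}$ outside row $k$, and with $M_t^{B_0;t_0}$ in row $k$.

\begin{proof}[Proof of Theorem~\ref{source sink}]
By \cite[Corollary~6.3]{ca4}, a cluster variable is a Laurent monomial times $F(\hat y_1,\ldots,\hat y_n)$, where $F$ is its $F$-polynomial and $\hat y_l=\prod_ix_i^{b_{il}}$.
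The polynomial $F$ has nonnegative coefficients, constant term $1$, and a monomial divisible by all of its other monomials.
These facts follow from positivity and sign-coherence \cite{GHKK}, together with \cite[Propositions~5.3 and~5.6]{ca4}.
The exponent vector $(f_1,\ldots,f_n)$ of that monomial is the corresponding column of $F_t^{B_0;t_0}$.

A monomial of $F$ with exponents $(q_1,\ldots,q_n)$ contributes $\sum_lb_{kl}q_l$ to the exponent of $x_k$, and nothing cancels.
If the $b_{kl}$ weakly agree in sign, then the extreme contributions come from $q=0$ and $q=f$.
So the highest and lowest exponents of $x_k$ differ by $\sum_l|b_{kl}|f_l$.
This is \eqref{corrected}.

For the counterexample, take $k=4$ and
\[
B_0=\begin{bmatrix}0&1&-1&1\\-1&0&2&0\\1&-2&0&0\\-1&0&0&0\end{bmatrix}.
\]
Mutation at $4$ is a source-sink move.
Mutating at $1$, $2$, and $3$ in turn produces the cluster variables
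\[
\frac{x_3+x_2x_4}{x_1},\qquad\frac{x_1+x_3^2+x_2x_3x_4}{x_1x_2},\qquad
y=\frac{x_2x_3+(x_1+x_2^2+x_3^2)x_4+x_2x_3x_4^2}{x_1x_2x_3}.
\]
The $\dd$-vector of $y$ at $t_0$ is $(1,1,1,0)$.
Substituting $x_4=(1+x_1)/x_4'$ shows that its $\dd$-vector at $t_1$ is $(1,1,1,2)$.
Both \eqref{conj} and its variant predict $(1,1,1,1)$.

The matrix $B_0$ comes from the annulus with three outer marked points and one inner marked point.
Arc $1$ is the loop around the hole based at an outer point $p$.
Arcs $2$ and $3$ join $p$ to the inner point.
Arc $4$ is a diagonal of the quadrilateral formed by the loop and the three outer boundary segments.
\end{proof}

The argument in \cite[Section~5]{RS} omits the contribution of loops to intersection numbers, on the grounds that no arc sharing a triangle with the flipped arc is a loop.
However, two corners of the quadrilateral around the flipped arc can be the same marked point.
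That happens in the example above, where arc $1$ is a loop sharing a triangle with arc $4$.

\begin{thebibliography}{99}

\bibitem{ca3} A. Berenstein, S. Fomin, and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem{Brouwer} A. E. Brouwer, \emph{The enumeration of locally transitive tournaments}, Mathematisch Centrum report, Amsterdam, 1980.

\bibitem{CL} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

\bibitem{CGL} P. Cao, A. de Saint Germain, and J.-H. Lu, \emph{Tropical friezes and cluster-additive functions via Fock--Goncharov duality and a conjecture of Ringel}, arXiv:2311.17712.

\bibitem{FeST} A. Felikson, M. Shapiro, and P. Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012).

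\bibitem{FN} S. Fomin and S. Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604.

\bibitem{ca1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{ca2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003).

\bibitem{ca4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{FuGy} C. Fu and Y. Gyoda, \emph{Compatibility degree of cluster complexes}, arXiv:1911.07193.

\bibitem{FK} C. Fu and B. Keller, \emph{On cluster algebras with coefficients and 2-Calabi--Yau categories}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{FujGy} S. Fujiwara and Y. Gyoda, \emph{Duality between final-seed and initial-seed mutations in cluster algebras}, SIGMA \textbf{15} (2019).

\bibitem{GHK} M. Gross, P. Hacking, and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015).

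\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{LLS} K. Lee, L. Li, and R. Schiffler, \emph{Newton polytopes of rank 3 cluster variables}, arXiv:1910.14372.

\bibitem{Mandel} T. Mandel, \emph{Classification of rank 2 cluster varieties}, SIGMA \textbf{15} (2019).

\bibitem{RS} N. Reading and S. Stella, \emph{Initial-seed recursions and dualities for $\dd$-vectors}, Pacific J. Math. \textbf{293} (2018). Statement numbers follow arXiv:1409.4723.

\bibitem{RuS} D. Rupel and S. Stella, \emph{Some consequences of categorification}, arXiv:1712.08478.

\bibitem{War} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, TU Chemnitz, 2014.

\end{thebibliography}

\end{document}
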